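\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand\C{\mathbb{C}}
\newcommand\h{\mathfrak{h}}
\newcommand\m{\mathfrak{m}}
\newcommand\Ocat{\mathcal{O}}
\newcommand\V{\mathcal{V}}
\newcommand\T{\mathcal{T}}
\newcommand\LL{\mathcal{L}}
\newcommand\B{\mathcal{B}}
\newcommand\Co{\mathcal{C}}
\newcommand\Sc{\mathcal{S}}
\newcommand\DD{\mathbb{D}}
\newcommand\Db{\mathfrak{Db}}
\newcommand\sHom{\mathcal{H}om}
\newcommand\Res{\operatorname{Res}}
\newcommand\res{\operatorname{res}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\ind{\operatorname{ind}}
\newcommand\KZ{\operatorname{KZ}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Tor{\operatorname{Tor}}
\newcommand\Sol{\operatorname{Sol}}
\newcommand\eu{\operatorname{eu}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
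\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\title[Canonical isomorphisms and duality]{Canonical isomorphisms of parabolic functors and duality for Cherednik algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Losev proved that the two restriction functors of Bezrukavnikov and Etingof for rational Cherednik algebras are isomorphic, and that so are the two induction functors. We construct canonical isomorphisms, compatible with monodromy and transitivity, for all complex reflection groups and all parameters. We then extend the contragredient duality of the category $\Ocat$ to an exact duality on a category containing all holonomic modules, regular or not. This duality still commutes with parabolic restriction.
\end{abstract}
\maketitle

\section{Introduction}
In this paper we strengthen a theorem of Losev, \cite{L}, on parabolic restriction and induction for rational Cherednik algebras. First we make the isomorphisms of that theorem canonical. Then we carry the statement about restriction beyond the category $\Ocat$.

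Let $W\subset\operatorname{GL}(\h)$ be a finite complex reflection group, $n=\dim\h$, and let $S$ be the set of reflections in $W$. For $s\in S$ choose eigenvectors $\alpha_s\in\h^*$, $\alpha_s^\vee\in\h$ with eigenvalues $\epsilon_s^{\pm1}\neq1$ and with $\langle\alpha_s,\alpha_s^\vee\rangle=2$. Let $c:S\to\C$ be conjugation invariant, and put $k_s:=2c(s)/(1-\epsilon_s)$. The algebra $H=H_c(W,\h)$ is the quotient of $T(\h\oplus\h^*)\#W$ in which each of $\h$, $\h^*$ generates a commutative subalgebra and
$$[y,x]=\langle y,x\rangle-\sum_{s\in S}c(s)\langle\alpha_s,y\rangle\langle\alpha_s^\vee,x\rangle s,\qquad x\in\h^*,\ y\in\h.$$
We write $y_a$ for $a\in\h$ viewed as an element of $H$. The category $\Ocat$ consists of the $H$-modules that are finitely generated over $\C[\h]$ and locally nilpotent for $\h$.

Set $H':=H_{c'}(W,\h^*)$, where $c'(s)=c(s^{-1})$, and mark objects attached to $H'$ with a prime. There is an anti-isomorphism $H'\to H$ that fixes $\h\oplus\h^*$ and inverts the elements of $W$. So the graded dual $M\mapsto M^\dagger$ is an anti-equivalence $\Ocat\to\Ocat'$.

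For $b\in\h$ let $\underline W:=W_b$ be its stabilizer and let $\underline\Ocat$ be the category $\Ocat$ for $\underline H:=H_c(\underline W,\h)$. Bezrukavnikov and Etingof, \cite{BE}, defined functors $\Res_b:\Ocat\to\underline\Ocat$ and $\Ind_b:\underline\Ocat\to\Ocat$. (They use $\h/\h^{\underline W}$ in place of $\h$. Tensoring with $\C[\h^{\underline W}]$ identifies the two categories and commutes with $\dagger$.) For $\lambda\in\h^*$ with $W_\lambda=\underline W$ they put
$$\res_\lambda:=\dagger\circ\Res'_\lambda\circ\dagger,\qquad \ind_\lambda:=\dagger\circ\Ind'_\lambda\circ\dagger.$$
Their Conjecture 3.17, that $\Res_b\cong\res_\lambda$ and $\Ind_b\cong\ind_\lambda$, is the main theorem of \cite{L}. Shan, \cite{S}, had earlier obtained its consequence, the biadjointness of $\Res_b$ and $\Ind_b$, under assumptions on Hecke algebras.

These results treat one point $b$ at a time. However, the functors for different $b$ are related by natural isomorphisms
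\begin{equation}\label{eq:structure}
\Res_{wb}\cong w_*\circ\Res_b,\qquad \Res_{b+a}\cong\underline{\Res}_a\circ\Res_b,
\end{equation}
where $w\in W$, $a\in\h$ is small, and $\underline\Res$ refers to $\underline H$; see Subsection \ref{SS_germs}. For $a\in\h^{\underline W}$ the second isomorphism is the parallel transport of \cite{BE}, Subsection 3.7. In general it expresses the transitivity of restriction. By duality and adjunction there are analogs of (\ref{eq:structure}) for $\res,\Ind,\ind$.

Fix a $W$-invariant Hermitian inner product on $\h$ and put $\bar b:=(\cdot,b)\in\h^*$, so that $W_{\bar b}=W_b$.

\begin{Thm}\label{Thm:1}
For all $W,\h,c,b$ there are isomorphisms
$$\eta_b:\res_{\bar b}\xrightarrow{\sim}\Res_b,\qquad \xi_b:\ind_{\bar b}\xrightarrow{\sim}\Ind_b$$
compatible with (\ref{eq:structure}) and its analogs. In particular, they commute with the monodromy in $b$.

If $W_b=\{1\}$, then $\res_{\bar b}(M)$ is the space of $\bar b$-eigenvectors $\phi$ for $\h$ in the completion of $M$ at $0$. Every such $\phi$ converges on $\h$, and
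\begin{equation}\label{eq:limit}
\eta_b(\phi)=\lim_{t\to+\infty}e^{-t(b,b)}\prod_{s\in S}\bigl(t\,\alpha_s(b)\alpha_s^\vee(\bar b)\bigr)^{-k_s}\ \Pi_t\,\phi(tb),
\end{equation}
where $\Pi_t$ is the parallel transport along the ray from the fiber of $M$ at $tb$ to the fiber at $b$. These properties determine the family $(\eta_b)$.
\end{Thm}

The isomorphism $\Res_b\cong\res_\lambda$ says that $\dagger$ commutes with passing to the germ of a module at $b$. Germs make sense for all modules, while the graded dual does not. A natural larger class is that of \emph{holonomic} modules, \cite{T,BET}. These are the finitely generated modules whose singular support in $T^*\h$, for the order filtration, is isotropic. They have a homological duality, but it is not exact in general and does not restrict to $\dagger$.

We call a finitely generated $H$-module $M$ \emph{weakly holonomic} if the spaces $\Tor_i^{\C[\h]^W}(\C_p,M)$ are finite dimensional for all $i$ and all $p\in\h/W$. For $D$-modules this is one of the standard characterizations of holonomicity. We will see that, for every $c$, the weakly holonomic modules form a Serre subcategory containing all holonomic modules.

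\begin{Thm}\label{Thm:2}
For all $W,\h,c$ there is an anti-equivalence $\DD$ between the abelian categories of weakly holonomic modules over $H$ and over $H'$ with the following properties.
\begin{enumerate}
\item The restriction of $\DD$ to $\Ocat$ is isomorphic to $\dagger$.
\item Let $M,N$ be weakly holonomic modules over $H,\underline H$. An isomorphism between the analytic germs of $M$ at $b$ and of $N$ at $0$ naturally induces an isomorphism between the germs of $\DD M$ at $\bar b$ and of $\underline\DD N$ at $0$.
\end{enumerate}
\end{Thm}

The case $M\in\Ocat$, $N=\Res_bM$ is the isomorphism $\Res_b\cong\res_{\bar b}$. Under the condition on $c$ imposed in \cite{BET}, weakly holonomic modules are holonomic, see Remark \ref{Rem:hol}. We do not prove this for the remaining $c$.

Our proofs do not use \cite{L}. The closest earlier result on monodromy that we know is due to Shelley-Abrahamson, \cite{SA}. For Coxeter groups he produced braid group invariant forms on the KZ local systems from contravariant forms. Asymptotics of eigenfunctions of Dunkl operators were studied by R\"osler and de Jeu, \cite{RJ}, and for complex groups by Griffeth and Juteau, \cite{GJ}. The method of lifting functor isomorphisms through the KZ functor is taken from \cite{S}. The functor $\DD$ is modeled on Kashiwara's conjugation functor, \cite{K2}, and rests on its extension to irregular $D$-modules by Sabbah and Mochizuki, \cite{Sa,Mo}.

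Section \ref{S_prelim} collects preliminary facts. In Section \ref{S_res} we construct $\eta_b$ from one distinguished flat section of the regular bimodule $H$. In Section \ref{S_ind} the same section gives $\xi_b$. In Section \ref{S_hol} we describe $H$-modules as $D$-modules on $\h/W$ with an additional structure and deduce Theorem \ref{Thm:2}. The compatibility with (\ref{eq:structure}) is essential there.

\section{Preliminaries}\label{S_prelim}
\subsection{The KZ functor}
Put $A:=\C[\h]^W$ and $Y:=\h/W$. Let $\pi:\h\to Y$ be the quotient map and $\delta\in A$ the discriminant. Let $\h^{reg},Y^{reg}$ be the sets where $\delta\ne0$. The Euler element $\eu\in H$ commutes with $W$ and satisfies $[\eu,x]=x$, $[\eu,y]=-y$ for $x\in\h^*,y\in\h$.

An $H$-module $M$ finitely generated over $\C[\h]$ restricts to a $W$-equivariant vector bundle on $\h^{reg}$ with the flat connection
\begin{equation}\label{eq:KZ}
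\nabla_a=y_a-\sum_{s\in S}k_s\frac{\alpha_s(a)}{\alpha_s}(s-1).
\end{equation}
We write $\KZ(M)$ for the equivariant local system of its flat sections. An object $M\in\Ocat$ is \emph{torsion} if $\KZ(M)=0$. It is \emph{saturated} if $\Hom(X,M)\to\Hom(\KZ X,\KZ M)$ is bijective for all $X\in\Ocat$. We will use the following known facts.

\begin{itemize}
\item[(F1)] $\Ocat$ is a highest weight category. An object is standardly filtered if and only if it is free over $\C[\h]$, equivalently over $A$ (\cite{GGOR}, Section 2). The duality $\dagger$ exchanges standard and costandard objects. It preserves graded dimensions, and hence generic ranks.
\item[(F2)] For $M\in\Ocat$ the connection (\ref{eq:KZ}) has regular singularities. The functor $\KZ$ identifies the quotient of $\Ocat$ by the torsion objects with a full subcategory $\overline\Ocat$ of the category of equivariant local systems. Projective objects are saturated (\cite{GGOR}, Section 5).
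\item[(F3)] The completion $M\mapsto\widehat M$ at $0$ is an equivalence from $\Ocat$ to the category of $\C[[\h]]\otimes_{\C[\h]}H$-modules finitely generated over $\C[[\h]]$. Its inverse takes the $\eu$-finite vectors (\cite{BE}, Theorem 2.3).
\item[(F4)] The functors $\Res_b,\res_\lambda,\Ind_b,\ind_\lambda$ are exact, $\Ind_b$ is right adjoint to $\Res_b$, and $\ind_\lambda$ is left adjoint to $\res_\lambda$. On Grothendieck groups they are the restriction and induction for $\underline W\subset W$ (\cite{BE}, Subsections 3.5, 3.6). In particular, they preserve torsion objects.
\end{itemize}

The second part of the next lemma is a version of \cite{S}, Lemma 2.4.

\begin{Lem}\label{Lem:lift}
\begin{enumerate}
\item The four functors in (F4) send projective objects to saturated ones.
\item Let $F,G$ be exact functors between two categories $\Ocat$ that send projective objects to saturated ones. Then every isomorphism $\KZ\circ G\to\KZ\circ F$ comes from a unique isomorphism $G\to F$.
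\end{enumerate}
\end{Lem}
\begin{proof}
The functors $\Res_b,\ind_\lambda$ have exact right adjoints, so they preserve projectives. An object $M$ is saturated if and only if $\Hom(\bullet,M)$ inverts all morphisms with torsion kernel and cokernel. Hence a functor with an exact left adjoint that preserves torsion objects preserves saturated objects. This applies to $\Ind_b,\res_\lambda$ and proves (1). In (2) the isomorphism lifts uniquely on projectives. It remains to note that morphisms of right exact functors are the same as morphisms of their restrictions to projectives.
\end{proof}

\subsection{Convergence}
\begin{Lem}\label{Lem:conv}
Let $U$ be an open ball centered at $0$ in a complex vector space, or the whole space. Let $F$ be a finitely generated module over the ring $\C_{an}[U]$ of holomorphic functions. Let $E$ be an operator on $F$ such that $[E,f]=\mathbf e(f)$ for $f\in\C_{an}[U]$, where $\mathbf e$ is the Euler vector field. Then every generalized eigenvector of $E$ in the completion $\widehat F$ at $0$ lies in the image of $F$.
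\end{Lem}
\begin{proof}
Choose a surjection $\C_{an}[U]^r\to F$ and lift $E$ to an operator $\mathbf e+a$, where $a$ is a holomorphic matrix. Let $\m$ be the ideal of $0$. For $\mu\in\C$ and $d\gg0$ the operator $E-\mu$ is bijective on $\m^d$ times either completion. So generalized eigenspaces can be computed modulo $\m^d$, and they surject onto those of $\widehat F$. Thus we may assume that $F$ is free.

It suffices to show that if $(E-\mu)f=g$ and $g$ converges on $U$, then so does $f$. In homogeneous components,
$$(d+a_0-\mu)f_d=g_d-\sum_{j\geqslant1}a_jf_{d-j}.$$
On a closed ball $U_1\subset U$ centered at $0$, the sup norms of $a_j,g_j$ decay geometrically. So $\|f_d\|\leqslant Cd^{-1}(1+\max_{j<d}\|f_j\|)$ for large $d$. Hence the norms $\|f_d\|$ are bounded, and $f$ converges inside $U_1$.
\end{proof}

\subsection{Germs}\label{SS_germs}
Let $A^{an}$ be the sheaf of holomorphic functions on $Y$. An $H$-module $M$ gives a sheaf $M^{an}:=A^{an}\otimes_AM$ of modules over $H^{an}$. Let $U$ be a small ball centered at $b$, so that $U/\underline W$ is a neighborhood of $\pi(b)$. The formulas of \cite{BE}, Theorem 3.2, have coefficients holomorphic on $U$. They identify $H^{an}$ on $U/\underline W$ with a matrix algebra over $\underline H^{an}$, translated from $0$ to $b$. Explicitly, the part of $M^{an}$ lying over $U$ is an $\underline H$-module in which $a\in\h$ acts by
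\begin{equation}\label{eq:under}
y_a-\sum_{s\notin\underline W}k_s\frac{\alpha_s(a)}{\alpha_s}(s-1).
\end{equation}
The resulting germ at $0$ of an $\underline H^{an}$-module is called the \emph{germ of $M$ at $b$}.

For $M\in\Ocat$, the module $\Res_bM$ is by definition the space of $\underline\eu$-finite vectors in the completion of this germ. These vectors converge by Lemma \ref{Lem:conv}. Hence, by (F3), the germ of $M$ at $b$ is the germ of $\Res_bM$ at $0$, and homomorphisms of such germs are homomorphisms in $\underline\Ocat$. The identification of germs extends to a ball independent of $M$, since it is enough to extend it for a projective generator. Taking germs at a point $a$ of this ball gives the second isomorphism in (\ref{eq:structure}). The first one is given by the action of $w$.

Finally, (\ref{eq:KZ}) and (\ref{eq:under}) show that the translation by $b$ identifies $\KZ(\Res_bM)$ near $0$ with $\KZ(M)$ near $b$, compatibly with (\ref{eq:structure}).

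\section{The canonical isomorphism of restriction functors}\label{S_res}
\subsection{An asymptotic lemma}
We need a simple case of Levinson's theorem, with uniform bounds. Write vectors in $\C^N$ as $v=(v_1,v_\perp)$, where $v_1$ is the coefficient of the first basis vector $e_1$.

\begin{Lem}\label{Lem:ODE}
Let $\Lambda=\operatorname{diag}(0,d_2,\ldots,d_N)$ with $\operatorname{Re}d_j\geqslant\varepsilon>0$. Let $B(t)$, $t\geqslant t_0$, be a continuous matrix with $B_{11}=0$ and $\|B(t)\|\leqslant C/t$. Assume that $t_0$ is large enough in terms of $C,\varepsilon$.
\begin{enumerate}
\item The bounded solutions of $\dot v=(\Lambda+B)v$ form a line. It is spanned by a solution with $|v(t)-e_1|\leqslant C_1/t$, where $C_1$ depends only on $C,\varepsilon$. This solution is holomorphic in parameters if $\Lambda,B$ are.
\item All solutions of $\dot z=-(\Lambda+B)^Tz$ are bounded.
\end{enumerate}
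\end{Lem}
\begin{proof}
For a bounded solution $v$ we have
$$v_\perp(t)=(Jv)(t):=-\int_t^\infty e^{(t-\tau)\Lambda}(Bv)_\perp\,d\tau,\qquad |Jv(t)|\leqslant\frac{C\sup|v|}{\varepsilon t}.$$
Since $B_{11}=0$, we get $\dot v_1=(BJv)_1=O(t^{-2})$. So the bounded solutions are exactly the bounded functions satisfying
$$v=\ell e_1+\Bigl(-\int_t^\infty(BJv)_1\,d\tau,\ Jv\Bigr)$$
for some $\ell\in\C$. The last term is at most $C_2\sup|v|/t$. So (1) follows from the contraction principle.

In (2) put $m(t):=\max_{[t_0,t]}|z|$. Variation of constants gives $|z_\perp(t)|\leqslant e^{-\varepsilon(t-t_0)}|z(t_0)|+C_3m(t)/t$. Also $|\dot z_1|\leqslant C|z_\perp|/t$. Integrating, we get $m(t)\leqslant\mathrm{const}+C_4m(t)/t_0$, where $C_4$ depends only on $C,\varepsilon$. So $m$ is bounded.
\end{proof}

\subsection{A flat section of the regular bimodule}\label{SS_section}
Left and right multiplications make $H$ a module over $H\otimes H'$, which is a Cherednik algebra for $W\times W$ acting on $\h\oplus\h^*$. This module is free over $\C[\h\oplus\h^*]$ with the basis $e_w:=w$, $w\in W$. Let $\V$ be its KZ local system on $\h^{reg}\times\h^{*reg}$. Let $\V_\lambda$ be the restriction of $\V$ to $\h^{reg}\times\{\lambda\}$. It is the KZ local system of the $H$-module $H\otimes_{S(\h)}\C_\lambda$.

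In this section $(x,\lambda)$ denotes a point of $\h\times\h^*$. Put $L_se_w:=e_{sw}$ and $R_se_w:=e_{ws}$. Since $k'_s=k_{s^{-1}}$, formula (\ref{eq:KZ}) becomes
\begin{equation}\label{eq:conn}
\nabla e_w=d\langle w\lambda,x\rangle\,e_w-\sum_sk_s\bigl(d\log\alpha_s(x)\,(L_s-1)+d\log\alpha_s^\vee(\lambda)\,(R_s-1)\bigr)e_w.
\end{equation}
Consider the open set
$$\Omega:=\{(x,\lambda):\operatorname{Re}\langle\lambda-w\lambda,x\rangle>0\text{ for all }w\neq1\}\subset\h^{reg}\times\h^{*reg}.$$
It is stable under the diagonal action of $W$ and contains $(b,\bar b)$ for all $b\in\h^{reg}$. We have $\langle\lambda-s\lambda,x\rangle=\frac12(1-\epsilon_s)\alpha_s(x)\alpha_s^\vee(\lambda)$, so $\alpha_s(x)\alpha_s^\vee(\lambda)\notin\mathbb R_{\leqslant0}$ on $\Omega$. Therefore
$$\Phi(x,\lambda):=e^{\langle\lambda,x\rangle}\prod_{s\in S}\bigl(\alpha_s(x)\alpha_s^\vee(\lambda)\bigr)^{k_s}$$
has a principal branch on $\Omega$, and this branch is $W$-invariant. Put $\Lambda(x,\lambda)e_w:=\langle\lambda-w\lambda,x\rangle e_w$. Then $\Phi^{-1}v$ is flat if and only if
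\begin{equation}\label{eq:gauge}
\widetilde\nabla v:=dv-(d\Lambda)v-\sum_sk_s(d\log\alpha_s\,L_s+d\log\alpha_s^\vee\,R_s)v=0.
\end{equation}
The matrices $L_s,R_s$ have zero diagonal.

\begin{Prop}\label{Prop:u}
There is a unique flat section $u=\Phi^{-1}v$ of $\V$ on $\Omega$ such that $v(tx,\lambda)=e_1+O(1/t)$ as $t\to+\infty$, locally uniformly on $\Omega$. It is invariant under the diagonal action of $W$. For every $\lambda\in\h^{*reg}$, no proper $W$-equivariant local subsystem of $\V_\lambda$ contains $u(\cdot,\lambda)$.
\end{Prop}
\begin{proof}
On the ray $(tx,\lambda)$ equation (\ref{eq:gauge}) reads $\dot v=(\Lambda(x,\lambda)+t^{-1}\sum k_sL_s)v$. Lemma \ref{Lem:ODE} gives a unique holomorphic $v$ on $\Omega$ that is flat along all such rays and has the required asymptotics. By uniqueness it is $W$-invariant.

Let $\nu$ be one of the vector fields $x_i\partial/\partial x_j$, $\partial/\partial\lambda_j$. It commutes with dilations in $x$, so $\widetilde\nabla_\nu v$ is again flat along the rays. Along a ray, $\nu(v)=O(1/t)$ by the Cauchy estimates. The vector $\nu(\Lambda)v$ is bounded and has first component zero. The remaining term of $\widetilde\nabla_\nu v$ is bounded and has first component $O(1/t)$. So $\widetilde\nabla_\nu v$ is a bounded solution whose first component tends to $0$. It vanishes by Lemma \ref{Lem:ODE}, and $u$ is flat.

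Now fix $\lambda$ and choose $a$ with $(a,\lambda)\in\Omega$. Let $q\in\h$ be such that the half-line $q+\mathbb R_{\geqslant0}a$ lies in $\h^{reg}$. This excludes only a subset of measure zero. For $r>0$ consider the path $x(t)=rq+(t-r)a$, $t\geqslant r$. On it $|\alpha_s(x(t))|\geqslant t/C$, with $C$ independent of $r$. So, for large $r$, the restriction of (\ref{eq:gauge}) to this path satisfies the assumptions of Lemma \ref{Lem:ODE} with $\Lambda=\Lambda(a,\lambda)$, $t_0=r$, and constants independent of $r$. For $t\gg r$ the path lies in $\Omega$, and $v(x(t),\lambda)\to e_1$. Hence the continuation of $u$ along the path has at $rq$ a value that is a nonzero multiple of $e_1+O(1/r)$.

Choose $p\in\h$ so that this applies to $q=w^{-1}p$ for all $w\in W$. Acting by $w$, we see that an equivariant local subsystem containing $u$ contains, in its fiber at $rp$, a vector $e_w+O(1/r)$ for each $w$. For large $r$ these vectors form a basis.
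\end{proof}

\subsection{The KZ functor and duality}
Let $M\in\Ocat$. The completion of $M\otimes M^\dagger$ at $0$ is $\Hom_\C(M,\widehat M)$. So the action of $H$ on $M$ defines a homomorphism of $H\otimes H'$-modules
$$K_M:H\to\widehat{M\otimes M^\dagger}.$$
Apply Lemma \ref{Lem:conv} to the module of $\C[\h\oplus\h^*]$-linear maps $H\to M\otimes M^\dagger$, with scalars extended to entire functions, taking for $E$ the commutator with $\eu+\eu'$. We see that $K_M$ converges on $\h\oplus\h^*$. By analytic continuation it gives a morphism of equivariant local systems $\V\to\KZ(M)\boxtimes\KZ'(M^\dagger)$.

Let $\KZ^\dagger(M)$ be the pull-back of the dual of $\KZ'(M^\dagger)$ under $b\mapsto\bar b$. Restrict the flat section $K_M(u)$ to the points $(b,\bar b)$. This gives a morphism of equivariant local systems
$$\kappa_W:\KZ^\dagger(M)\to\KZ(M).$$
It is natural in $M$, because $(f\otimes1)K_M=(1\otimes f^\dagger)K_N$ for $f:M\to N$.

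\begin{Prop}\label{Prop:kappa}
The morphism $\kappa_W$ is an isomorphism. Its fiber at $b$ is given by the right hand side of (\ref{eq:limit}).
\end{Prop}
\begin{proof}
Put $\lambda=\bar b$. A vector $\phi$ in the fiber of $\KZ^\dagger(M)$ at $b$ is a linear function on the fiber of $M^\dagger$ at $\lambda$, that is, a $\lambda$-eigenvector for $\h$ in $(M^\dagger)^*=\widehat M$. Contracting $K_M$ with $\phi$, we get a morphism $K_\phi:\V_\lambda\to\KZ(M)$. The corresponding map of bundles sends $e_1$ to an entire section of $M$ with Taylor series $\phi$. By definition, $\kappa_W(\phi)=K_\phi(u)$.

Suppose that $\kappa_W(\phi)=0$. Then $K_\phi=0$ by Proposition \ref{Prop:u}. So $\phi$ vanishes on $\h^{reg}$, and is killed in $\widehat M$ by a power of $\delta$. Hence it lies in the completion of the maximal torsion submodule $M_0\subset M$. But $M_0^\dagger$ is torsion, so its fiber at $\lambda$ is zero, and $\phi=0$. Thus $\kappa_W$ is injective. It is bijective because $M$ and $M^\dagger$ have the same rank.

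Let $\ell$ be a linear function on the fiber of $M$ at $b$, and put
$$z_w(t):=\Phi(tb,\lambda)^{-1}\,\ell\bigl(\Pi_tK_\phi(e_w)(tb)\bigr).$$
The vector $z$ has a constant pairing with every solution of (\ref{eq:gauge}) on the ray. So it solves the adjoint system, and is bounded by Lemma \ref{Lem:ODE}. Therefore $\ell(\kappa_W\phi)=\sum_wz_wv_w=z_1(t)+O(1/t)$. This is (\ref{eq:limit}).
\end{proof}

\subsection{Construction of $\eta_b$}
Let $b\in\h$ be arbitrary. By Subsection \ref{SS_germs}, the translation by $b$ identifies $\KZ(\Res_bM)$ with $\KZ(M)$, and $\KZ^\dagger(\res_{\bar b}M)$ with $\KZ^\dagger(M)$, on a small ball. So near $0$ we have an isomorphism
\begin{equation}\label{eq:eta}
\kappa_W\circ\kappa_{W_b}^{-1}:\KZ(\res_{\bar b}M)\to\KZ(\Res_bM).
\end{equation}
It extends uniquely, by dilations, to the complement of the reflection hyperplanes of $W_b$. By Lemma \ref{Lem:lift} it comes from a unique isomorphism $\eta_b:\res_{\bar b}\to\Res_b$.

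By the same lemma, the compatibility with (\ref{eq:structure}) can be checked after applying $\KZ$. For the first isomorphism it follows from the equivariance of $\kappa_W$, since $w$ transports $\kappa_{W_b}$ to $\kappa_{W_{wb}}$. For the second it is the identity
$$\kappa_W\circ\kappa_{W_{b+a}}^{-1}=(\kappa_W\circ\kappa_{W_b}^{-1})\circ(\kappa_{W_b}\circ\kappa_{W_{b+a}}^{-1}).$$

A summand of $\h$ on which the group acts trivially contributes mutually inverse exponential factors to $K_M$ and to $u$. Hence $\underline\eta_a$ is the identity for $a\in\h^{\underline W}$, so that $\eta_b$ commutes with parallel transport. For the same reason $\kappa_{\{1\}}$ is the tautological identification, and (\ref{eq:limit}) follows from Proposition \ref{Prop:kappa}. Conversely, choose $a$ with $b+a\in\h^{reg}$. Then (\ref{eq:structure}) and (\ref{eq:limit}) force $\KZ(\eta_b)$ to be (\ref{eq:eta}). This proves all claims about $\eta_b$ in Theorem \ref{Thm:1}.

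From now on we identify $\h^*/W$ with the complex conjugate of $Y$ by means of $b\mapsto\bar b$. The following consequence is what we need in Section \ref{S_hol}.

\begin{Cor}\label{Cor:sheaf}
For $M\in\Ocat$ the isomorphisms $\eta_b$ define an anti-isomorphism $\beta\mapsto\beta^\dagger$ between the sheaves of endomorphisms of $M^{an}$ and of $(M^\dagger)^{an}$ on $Y$. Near $\pi(b)$ it coincides with the anti-isomorphism attached to $\underline H$ and $\Res_bM$.
\end{Cor}
\begin{proof}
The two stalks at $\pi(b)$ are $\End(\Res_bM)$ and $\End((\res_{\bar b}M)^\dagger)$, so $\eta_b$ gives an anti-isomorphism between them. It depends only on $\pi(b)$, by the first compatibility. The section with germ $\beta$ at $\pi(b)$ has germ $\underline\Res_a(\beta)$ at $\pi(b+a)$. So the second compatibility and the naturality of $\underline\eta_a$ show that sections go to sections, and prove the last claim.
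\end{proof}

\section{The canonical isomorphism of induction functors}\label{S_ind}
We first construct a trace on the projective objects of $\overline\Ocat$. This amounts to a symmetrizing form on the Hecke algebra of $W$. The existence of such a form is not new: it holds even for the generic Hecke algebra, \cite{CCPP}. Over $\C$ it can be read off from Proposition \ref{Prop:u}.

\begin{Lem}\label{Lem:trace}
There are canonical linear functions $t_P:\End(P)\to\C$, for $P$ projective in $\overline\Ocat$, with $t(fg)=t(gf)$ and such that the pairing
$$\Hom(X,P)\times\Hom(P,X)\to\C,\qquad(g,f)\mapsto t_P(gf),$$
is perfect for all $X\in\overline\Ocat$.
\end{Lem}
\begin{proof}
Take $b\in\h^{reg}$ and $\lambda=\bar b$. By (F3) and Lemma \ref{Lem:conv}, the module $H\otimes_{S(\h)}\C_\lambda$ has the same germ at $0$ as some object of $\Ocat$. So $\V_\lambda\in\overline\Ocat$. For $X\in\overline\Ocat$ consider the map $\Hom(\V_\lambda,X)\to X_b$, $f\mapsto f(u)$. It is injective by Proposition \ref{Prop:u} and surjective by Proposition \ref{Prop:kappa}. So $\V_\lambda$ is a projective generator.

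The dual of the connection (\ref{eq:conn}), pulled back by $x\mapsto-x$, is the connection (\ref{eq:conn}) for the parameters $-k_{s^{-1}}$. The homotopy $x\mapsto e^{i\theta}x$, $0\leqslant\theta\leqslant\pi$, identifies this pull-back with $\V^*$ equivariantly. So Proposition \ref{Prop:u} gives a $W$-invariant flat section $u^*$ of $\V^*$ on $\Omega$ that generates each $\V_\lambda^*$. Put
$$t(f):=\langle u^*,fu\rangle,\qquad f\in\End(\V_\lambda).$$
Suppose that $t(gf)=0$ for all $f$. The vectors $fu$ span the fiber, so $u^*\circ g=0$, and hence $g=0$. Thus $t$ is nondegenerate.

The braid group $\pi_1(Y^{reg})$ has two commuting actions $L,R$ on the fiber of $\V$ at $(b,\bar b)$, by the monodromy in the two variables. Both $u$ and $u^*$ are invariant under the diagonal action. The operators $R_\gamma$ are endomorphisms of $\V_\lambda$. They span $\End(\V_\lambda)$, since the vectors $R_\gamma u=L_\gamma^{-1}u$ span the fiber. Finally,
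$$t(R_\gamma f)=\langle u^*,L_\gamma^{-1}fu\rangle=\langle u^*,fL_\gamma^{-1}u\rangle=t(fR_\gamma).$$
So $t$ is a symmetrizing form. As for any symmetric algebra, it extends uniquely to functions $t_P$ with the required properties. They do not depend on $b$, because the parallel transport along a path of points $(b,\bar b)$ preserves $u$ and $u^*$.
\end{proof}

Now let $F$ be an exact functor between two categories $\Ocat$, with exact left and right adjoints $F^L,F^R$. Assume that all three functors preserve torsion objects. Then they descend to adjoint functors between the categories $\overline\Ocat$, and $F^L$ preserves projectives there. For $P$ projective, Lemma \ref{Lem:trace} gives natural isomorphisms
\begin{multline*}
\Hom(X,F^LP)=\Hom(F^LP,X)^*=\Hom(P,FX)^*\\=\Hom(FX,P)=\Hom(X,F^RP).
\end{multline*}
So $F^L\cong F^R$ on the projectives of the quotient category, and hence, by exactness, on the whole quotient category. By construction this isomorphism respects isomorphisms of functors $F$ and their compositions. It is the identity if $F$ is an equivalence preserving the traces, such as $w_*$.

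Apply this to $F=\Res_b$. Its right adjoint is $\Ind_b$, and $\eta_b$ makes $\ind_{\bar b}$ its left adjoint. We get an isomorphism $\KZ\circ\ind_{\bar b}\to\KZ\circ\Ind_b$, which lifts to an isomorphism $\xi_b$ by Lemma \ref{Lem:lift}. The analogs of (\ref{eq:structure}) for the induction functors are obtained by adjunction, and $\eta$ respects (\ref{eq:structure}). So the previous paragraph and the uniqueness in Lemma \ref{Lem:lift} show that $\xi$ respects them too. Theorem \ref{Thm:1} is proved.

\section{Duality for holonomic modules}\label{S_hol}
\subsection{A functor to $D$-modules}
Write $A=\C[f_1,\ldots,f_n]$. Let $D$ be the algebra of differential operators on $Y=\C^n$, and put $\partial_i:=\partial/\partial f_i$. Unadorned tensor products of $A$-modules are over $A$.

Fix a \emph{tilting generator} $T\in\Ocat$, that is, a tilting object having every indecomposable tilting object as a summand. It is free of finite rank over $A$. For $f\in A$ we have $[y_a,f]=\partial_af\in\C[\h]$, so $H$ acts on $T$ by differential operators over $A$. Hence the space $\T$ of differential operators $T\to A$ is a $D$-$H$-bimodule, free of finite rank over $D$. Put
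$$\LL(M):=\T\otimes_HM.$$

For $\theta$ in $H$, $D$ or $\T$, the expression $e^{-\sum\zeta_if_i}\theta e^{\sum\zeta_if_i}=\sum_\alpha\theta_\alpha\zeta^\alpha$ is a polynomial in $\zeta$, and it is multiplicative in $\theta$. For an $H$-module $M$ and a $D$-module $N$, the formula $h(m\otimes\nu):=\sum h_\alpha m\otimes\partial^\alpha\nu$ makes $M\otimes N$ an $H$-module. For $D$ in place of $H$ this is the usual tensor product, and the two products are associative. We have $\Hom_D(\T,N)=T\otimes N$, where $m\otimes\nu$ corresponds to $\theta\mapsto\sum\theta_\alpha(m)\partial^\alpha\nu$. So $\LL$ is left adjoint to the exact functor $T\otimes\bullet$.

There is a projection formula
\begin{equation}\label{eq:proj}
\LL(M\otimes N)\xrightarrow{\sim}\LL(M)\otimes N,\qquad\theta\otimes m\otimes\nu\mapsto\sum\theta_\alpha\otimes m\otimes\partial^\alpha\nu.
\end{equation}
Indeed, this formula defines an automorphism of $\T\otimes_\C M\otimes_\C N$, inverted by replacing $\partial$ with $-\partial$. It takes the relations defining the left hand side onto those defining the right hand side. Under (\ref{eq:proj}) the adjunction unit of $M\otimes N$ is the unit of $M$ tensored with $N$. Taking $N=A[g^{-1}]$, we see that the functors $\Tor_i^H(\T,\bullet)$ commute with localization at $g\in A$.

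Let $\Ocat^r$ be the category of right $H$-modules that are finitely generated over $\C[\h]$ and locally nilpotent for $\h$. It is the category $\Ocat$ for the Cherednik algebra $H^{op}$. For $G\in\Ocat$ free over $A$, let $G^\vee:=\Hom_A(G,\Omega^n_Y)$, with $H$ acting by adjoint differential operators. As $G$ admits a grading, $G^\vee\in\Ocat^r$. So $\vee$ is an exact duality between the categories of standardly filtered objects. In such a category the tilting objects are the $\operatorname{Ext}$-injective ones, and the projective objects are the $\operatorname{Ext}$-projective ones. Therefore
$$Q:=T^\vee=\Omega_Y^n\otimes_D\T$$
is a projective generator of $\Ocat^r$. This is the Ringel duality of \cite{GGOR}, Section 4.

For $p=\pi(b)$ let $\Ocat_p$ be the category of finitely generated $H$-modules supported at $p$. Its objects are finitely generated over $S(\h)$. By \cite{BE}, Proposition 3.5, the functor $M\mapsto M^*$ is an anti-equivalence from $\Ocat_p$ to the category of right modules over the completion of $H$ at $p$ that are finitely generated over the completion of $A$. In particular, an $H$-module supported at $p$ is finitely generated if and only if it is Artinian over $A$.

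\begin{Lem}\label{Lem:point}
The functor $Q\otimes_H\bullet$ is exact and faithful on $\Ocat_p$, and $\Tor_i^H(Q,\bullet)$ vanishes on $\Ocat_p$ for $i>0$. Also, $\Res_bT$ is a tilting generator of $\underline\Ocat$.
\end{Lem}
\begin{proof}
For $M\in\Ocat_p$ we have
$$(Q\otimes_HM)^*=\Hom(Q,M^*)=\Hom\Bigl(Q,\bigcup_j(M/\h^jM)^*\Bigr).$$
The union lies in $\Ocat^r$ and is exact in $M$, by \cite{BE}, Proposition 3.8. It is nonzero if $M\neq0$: the annihilator of $M$ in $S(\h)$ is stable under $[\eu,\cdot]$, so the support of $M$ in $\h^*$ contains $0$. This proves the first claim.

Every $M\in\Ocat_p$ has a resolution by modules $H\otimes_{\C[\h]\#W}V$, with $V$ finite dimensional and supported at $p$. These have no higher $\Tor$ with $Q$, since $Q$ is free over $\C[\h]$. So exactness gives the second claim.

Finally, we have shown that the completion of $Q$ at $p$ is a projective generator of the category of the modules $M^*$. Under the isomorphism of completions it corresponds to the completion of $(\Res_bT)^\vee$. By (F3) the module $(\Res_bT)^\vee$ is a projective generator, so $\Res_bT$ is a tilting generator.
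\end{proof}

\begin{Prop}\label{Prop:flat}
The functor $\LL$ is exact and faithful on the category of all $H$-modules.
\end{Prop}
\begin{proof}
Let $M$ be an $H$-module of at most countable dimension. Suppose that for each $j>d$ some $f_j-a_j$, $a_j\in\C$, acts locally nilpotently on $M$. We prove by induction on $d$ that $\Tor_i^H(\T,M)=0$ for $i>0$, and that $\LL(M)\neq0$ if $M\ne0$. The case $d=n$ covers all finitely generated modules and implies the proposition.

Let $d=0$. Then the $D$-modules $\Tor_i^H(\T,M)$ are supported at a point $p$, so they are direct sums of copies of $D\otimes_A\C_p$. On such modules $\Omega_Y^n\otimes^L_D\bullet$ is concentrated in degree $0$ and faithful. Hence $\Omega_Y^n\otimes_D\Tor_i^H(\T,M)=\Tor_i^H(Q,M)$. Since $M$ is a union of objects of $\Ocat_p$, Lemma \ref{Lem:point} applies.

Let $d>0$ and $f:=f_d$. The $\C[f]$-torsion of $M$ is a direct sum of $H$-submodules to which the induction hypothesis applies. So we may assume that $M$ has no $\C[f]$-torsion. For $a\in\C$ the hypothesis applies to $M[(f-a)^{-1}]/M$. Hence, for $i>0$, the localization map
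$$\Tor_i^H(\T,M)\to\Tor_i^H(\T,M)[(f-a)^{-1}]$$
is bijective. As this holds for all $a$, the space $\Tor_i^H(\T,M)$ is a vector space over $\C(f)$. Its dimension over $\C$ is at most countable, so it is zero.

If $\LL(M)=0$, then $\LL$ also kills $M[(f-a)^{-1}]/M$, and this module is zero by induction. So $M$ is a vector space over $\C(f)$, and $M=0$.
\end{proof}

\begin{Lem}\label{Lem:hol}
An $H$-module $M$ is weakly holonomic if and only if $\LL(M)$ is a holonomic $D$-module. The weakly holonomic modules form a Serre subcategory that contains all holonomic modules.
\end{Lem}
\begin{proof}
By Proposition \ref{Prop:flat}, $M$ is finitely generated if and only if $\LL(M)$ is. Since $\LL$ is exact and commutes with localization, it commutes with the local cohomology functors $H_p^j$. So $H^j_p(M)$ is Artinian over $A$ if and only if $H_p^j(\LL M)$ is. For any $A$-module, all $H^j_p$ are Artinian if and only if all $\Tor^A_i(\C_p,\bullet)$ are finite dimensional. A coherent $D$-module has this last property for all $p$ if and only if it is holonomic, \cite{HTT}, Theorem 3.3.1. This proves the first claim, and shows that we get a Serre subcategory.

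Now let $M$ be holonomic, with a good filtration and singular support $\Sigma\subset T^*\h$. Put $Z:=\h\times_YT^*Y$. Let $q_1:Z\to T^*\h$ and $q_2:Z\to T^*Y$ be the natural maps; $q_2$ is finite. For the order filtration, $\operatorname{gr}\T$ is a finite $\C[Z]$-module. The algebra $\C[T^*\h]$ acts on it through $q_1$, because $[y_a,f]=\partial_af$. The module $\operatorname{gr}\LL(M)$ is a quotient of $\operatorname{gr}\T\otimes_{\C[T^*\h]}\operatorname{gr}M$. So the characteristic variety of $\LL(M)$ lies in $q_2(q_1^{-1}\Sigma)$. This conic variety is isotropic, since the two Liouville forms have the same pull-back to $Z$.
\end{proof}

\begin{Rem}\label{Rem:hol}
The unit $M\to T\otimes\LL(M)$ is injective, and its target is the pull-back of $T\boxtimes\LL(M)$ to the graph of $\pi$. Under a genericity condition on $c$, pull-backs along closed embeddings preserve holonomicity, \cite{BET}. So for those $c$ weakly holonomic modules are holonomic. We will not use this.
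\end{Rem}

\subsection{The coalgebra $\Co$}
Put $\Co:=\LL(T)$. By (\ref{eq:proj}), the comonad $\LL(T\otimes\bullet)$ is $\Co\otimes\bullet$. So $\Co$ is a coalgebra in the tensor category of $D$-modules, and $\Co\otimes\bullet$ is exact on $D$-modules. By Proposition \ref{Prop:flat} and Beck's theorem, $\LL$ is an equivalence from $H$-modules to $\Co$-comodules. The inverse sends a comodule $\rho:N\to\Co\otimes N$ to the equalizer of
\begin{equation}\label{eq:equalizer}
T\otimes N\rightrightarrows T\otimes\Co\otimes N,
\end{equation}
where one map comes from the unit $T\to T\otimes\Co$ and the other from $\rho$. By Lemma \ref{Lem:hol}, weakly holonomic modules correspond to holonomic comodules.

Let $\B$ be the sheaf of endomorphisms of the $H^{an}$-module $T^{an}$. By adjunction, $\B=\sHom_D(\Co,A^{an})$, and the product of $\B$ is dual to the coproduct of $\Co$. A local section $\beta$ of $\B$ defines a local endomorphism $\beta_N:=(\beta\otimes1)\rho$ of $N^{an}$ for every comodule $N$. The comodule axioms give
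\begin{equation}\label{eq:action}
1_N=1,\qquad(\beta_1\beta_2)_N=(\beta_2)_N(\beta_1)_N.
\end{equation}
Let $N=\LL(M)$ and let $\mathcal F$ be a sheaf of $D^{an}$-modules. Under the adjunction $\sHom_D(N,\mathcal F)=\sHom_H(M,T\otimes\mathcal F)$, the map $\varphi\mapsto\varphi\beta_N$ corresponds to the action of $\beta$ on $T^{an}$.

Write $\Sol:=R\sHom_D(\bullet,A^{an})$. On regular holonomic modules it commutes with derived tensor products, \cite{HTT}, Chapter 7.

\begin{Lem}\label{Lem:C}
The $D$-module $\Co$ is regular holonomic and has no nonzero submodules or quotients supported on $\{\delta=0\}$. We have $\Sol(\Co)=\B$ and $\Sol(\Co\otimes\Co)=\B\otimes_\C\B$, both in degree $0$.
\end{Lem}
\begin{proof}
Over $Y^{reg}$ the functor of $W$-invariants identifies $H$-modules with $D$-modules. So there $\Co=(T^W)^*\otimes T^W$, which is a regular connection by (F2). Since $T\subset T[\delta^{-1}]$ and $\LL$ is exact, $\Co\subset\Co[\delta^{-1}]$. Hence $\Co$ is regular holonomic and has no submodules of the kind in question.

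Let $N$ be supported on $\{\delta=0\}$. The image of an element of $\Hom_D(\Co,N)=\Hom_H(T,T\otimes N)$ in $T\otimes N$ is a torsion quotient of $T$. It is dual to a torsion submodule of the tilting object $T^\dagger$, so it is zero.

Since $\Co\otimes\bullet$ is exact, $\Co\otimes^LN=\Co\otimes N$ for all $D$-modules $N$. Taking $N=D\otimes_A\C_p$ and applying $\Sol$, we see that the stalk of $\Sol(\Co)$ at $p$ lies in degree $0$. Taking $N=\Co$ gives the last claim.
\end{proof}

We make the same constructions for $H'$, using the tilting generator $T':=T^\dagger$. Then $A'$ and $D'$ consist of the antiholomorphic polynomials and differential operators on $Y$. Corollary \ref{Cor:sheaf} gives an anti-isomorphism $\B\to\B'$, $\beta\mapsto\beta^\dagger$.

\subsection{Distributions}
Let $\Db$ be the sheaf of distributions on a complex manifold $X$. We need two theorems.

\begin{itemize}
\item[(D1)] The functor $\sHom_{D_X}(\bullet,\Db)$ is an anti-equivalence from holonomic $D_X$-modules to holonomic $D_{\overline X}$-modules. Its inverse is the same functor for $\overline X$, and it preserves regularity. See \cite{K2} for the regular case, and \cite{Mo}, \cite{Sa}, Theorem 12.20, and \cite{Ho}, Corollary 3.11, in general.
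\item[(D2)] Let $\mathcal N$ be regular holonomic, and suppose that $\Sol(\mathcal N)$ is a sheaf $F$ in degree $0$. Then the evaluation map $\mathcal N\otimes_{\Ocat_X}\Db\to\sHom_\C(F,\Db)$ is injective. Its image is the subsheaf of tempered homomorphisms of \cite{K1}, which depends only on $F$ and on the real analytic structure of $X$. See \cite{Bj}, Theorem 7.9.11, or \cite{KS}, Theorem 10.7.
\end{itemize}

We apply them to $X=\mathbb P^n\supset Y$, extending algebraic $D$-modules from $Y$ by direct image. The localizations of $\Db$ by the holomorphic and by the antiholomorphic equation of the hyperplane at infinity coincide. The global sections of this localization form the space $\Sc$ of tempered distributions on $Y$. Holonomic modules on $\mathbb P^n$ have global good filtrations, \cite{Ma}, so they are algebraic by GAGA. Thus (D1) shows that
$$N\mapsto N^\circ:=\Hom_D(N,\Sc)$$
is an anti-equivalence from holonomic $D$-modules to holonomic $D'$-modules. It preserves supports and regularity, the evaluation map $N\to N^{\circ\circ}$ is bijective, and $(N^\circ)^{an}=\sHom_D(N,\Db)$ on $Y$.

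By Lemma \ref{Lem:C}, (D2) applies to $\Co$ and $\Co'$. Their solution sheaves on $\mathbb P^n$ are the extensions by zero of $\B$ and $\B'$, which are identified by $\dagger$. Taking global sections, we get an isomorphism of $D\otimes_\C D'$-modules
$$\iota:\Co\otimes_A\Sc\xrightarrow{\sim}\Co'\otimes_{A'}\Sc,\qquad(\beta^\dagger\otimes1)\circ\iota=\beta\otimes1,$$
where $\beta$ runs over the local sections of $\B$. Also, by (D2), an element of $\Co'\otimes\Co'\otimes\Sc$ is determined by its contractions with pairs of local sections of $\B'$.

\subsection{Completion of the proof}
\emph{The anti-equivalence.} Let $(N,\rho)$ be a holonomic $\Co$-comodule. Since $N$ is finitely presented and $\Co'\otimes\bullet$ is exact on $D'$-modules, we have $\Co'\otimes N^\circ=\Hom_D(N,\Co'\otimes\Sc)$, and likewise for $\Co'\otimes\Co'\otimes N^\circ$. Define a $D'$-linear map
$$\rho^\circ:N^\circ\to\Co'\otimes N^\circ,\qquad\rho^\circ(\varphi):=\iota\circ(1\otimes\varphi)\circ\rho.$$
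Its contraction with $\beta^\dagger$ is $\varphi\mapsto\varphi\beta_N$. As $\dagger$ reverses products, these operators satisfy (\ref{eq:action}) for $\B'$. So the comodule axioms for $\rho^\circ$ hold after all contractions, and therefore they hold.

The same construction, with $\iota^{-1}$, goes from $\Co'$-comodules to $\Co$-comodules. It is immediate from the formula that $N\to N^{\circ\circ}$ is a morphism of comodules. So $N\mapsto N^\circ$ is an anti-equivalence between the categories of holonomic comodules. We define the anti-equivalence $\DD$ by
$$\LL'(\DD M):=\LL(M)^\circ.$$

\emph{Proof of (1).} We first compare the comodules $\LL'(\DD T)=\Co^\circ$ and $\LL'(T^\dagger)=\Co'$. By Lemma \ref{Lem:C} both are minimal extensions of regular connections on $Y^{reg}$. There the flat sections of $\Co^\circ$ form the local system $\B$, and those of $\Co'$ form the dual of $\B'$. On $Y^{reg}$ the sheaf $\B$ is a local system of matrix algebras. So
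$$\varphi\mapsto\bigl(\beta^\dagger\mapsto\operatorname{tr}(\beta\varphi)\bigr)$$
is an isomorphism of local systems. It extends uniquely to an isomorphism of $D'$-modules $\Co^\circ\to\Co'$.

A section $\beta_1^\dagger$ acts on the source by $\varphi\mapsto\beta_1\varphi$, and on the target by the transpose of $\beta^\dagger\mapsto(\beta\beta_1)^\dagger$. These actions match. So our isomorphism respects the coactions over $Y^{reg}$. It respects them everywhere, because $\Co'\otimes\Co'$ embeds into its localization to $Y^{reg}$. Similarly, $g\in\End(T)$ acts on the source by $\varphi\mapsto\varphi g$ and on the target by the transpose of $\beta^\dagger\mapsto(g\beta)^\dagger$, and these actions match too.

So $\DD\cong\dagger$ on the category of tilting objects. Its bounded homotopy category is equivalent to $D^b(\Ocat)$. Thus every $M\in\Ocat$ is the cohomology of a complex of tilting objects, functorial up to homotopy. Both $\DD$ and $\dagger$ are exact, so $\DD M\cong M^\dagger$ naturally in $M\in\Ocat$.

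\emph{Proof of (2).} Let $\Db_c$ be the subsheaf of $T\otimes_A\Db\otimes_{A'}T'$ consisting of the sections $z$ with
$$(\beta\otimes1\otimes1)z=(1\otimes1\otimes\beta^\dagger)z$$
for all sections $\beta$ of $\B$ over open subsets of the domain of $z$. It carries commuting actions of $H^{an}$ and $H'^{an}$.

Compute $\DD M$ by (\ref{eq:equalizer}) for the comodule $\LL(M)^\circ$, and pass to analytic sheaves. The first term of (\ref{eq:equalizer}) becomes
$$\sHom_D(\LL M,\Db\otimes_{A'}T')=\sHom_H(M,T\otimes_A\Db\otimes_{A'}T').$$
By (D2) the two arrows agree on a section if and only if they agree after contraction with every $\beta^\dagger$. These contractions are the action of $\beta^\dagger$ on $T'$ and the action of $\beta$ on $T$. Therefore
\begin{equation}\label{eq:local}
(\DD M)^{an}=\sHom_{H^{an}}(M^{an},\Db_c).
\end{equation}

The sheaf $\Db_c$ is the centralizer of $\B$ in a $\B$-bimodule. Replacing $T$ by another tilting generator changes $\B$ and this bimodule by a Morita equivalence, so it does not change $\Db_c$.

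Near $\pi(b)$, the sheaves $T^{an}$ and $T'^{an}$ correspond to $\Res_bT$ and, by means of $\eta_b$, to $(\Res_bT)^\dagger$. The module $\Res_bT$ is a tilting generator by Lemma \ref{Lem:point}. The anti-isomorphisms $\beta\mapsto\beta^\dagger$ for $H$ and for $\underline H$ agree by Corollary \ref{Cor:sheaf}. Hence the identifications of Subsection \ref{SS_germs}, for $H$ and $H'$, take $\Db_c$ near $\pi(b)$ to the sheaf $\underline\Db_c$ for $\underline H$ near $0$. Now (2) follows from (\ref{eq:local}), and Theorem \ref{Thm:2} is proved.

\end{document}
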